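\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\fpc}{\Fur L^p(\R^d)_{\rm comp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Fourier integral operators on $\Fur L^p$]{Fourier integral operators on Fourier Lebesgue spaces: a short proof of Nicola's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicola proved that a Fourier integral operator of order $-r|1/2-1/p|$ is bounded on $\fpc$, $1\leq p\leq\infty$, when the spatial gradient of its phase is constant along an affine fibration of codimension $r$. We give a short proof of this theorem which uses no dyadic decomposition and no symbolic calculus. After an average over small translations, a single differential operator integrates by parts in the whole kernel. The proof requires no regularity of the symbol in the frequency variable.
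\end{abstract}

\maketitle

\section{Introduction}

Let $\hat f(\eta)=\int e^{-2\pi i x\eta}f(x)\,dx$ and $\|f\|_{\Fur L^p}=\|\hat f\|_{L^p}$, and let $\fpc$ be the space of compactly supported distributions for which this norm is finite. This note concerns the action on $\fpc$ of the Fourier integral operators (FIOs)
\begin{equation}\label{FIO}
Tf(x)=\int e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
The symbol $\sigma$ is measurable, is smooth in $x$, vanishes for $x$ outside a compact set, and satisfies
\begin{equation}\label{symb}
|\partial_x^\alpha\sigma(x,\eta)|\leq C_\alpha\jb{\eta}^m,\qquad \jb{\eta}=(1+|\eta|^2)^{1/2},
\end{equation}
for all $\alpha$. This includes every symbol in H\"ormander's class $S^m_{1,0}$ with compact support in $x$.

The phase $\Phi$ is a smooth real function, positively homogeneous of degree $1$ in $\eta$, on an open conic set $\Lambda\subset\R^d\times(\R^d\setminus\{0\})$. The set $\Lambda$ contains the closure, relative to $\R^d\times(\R^d\setminus\{0\})$, of
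\[
\Lambda'=\{(x,\eta):\ \eta\neq0,\ (x,t\eta)\in\operatorname{supp}\sigma\text{ for some }t>0\},
\]
and the mixed Hessian is invertible there:
\begin{equation}\label{nondeg}
\det\partial^2_{x,\eta}\Phi(x,\eta)\neq0,\qquad (x,\eta)\in\Lambda.
\end{equation}

For symbols in $S^m_{1,0}$, Cordero, Nicola and Rodino \cite{CNR} proved boundedness on $\fpc$ when $m\leq-d|1/2-1/p|$, by means of modulation spaces. Nicola \cite{Nicola} then showed that $d$ can be replaced by $r$ under the following hypothesis. It is modelled on the factorization condition in the $L^p$ theory of Seeger, Sogge and Stein \cite{SSS}.

\begin{definition}[Spatial smooth factorization condition \cite{Nicola}]\label{ssf}
Let $0\leq r\leq d$. The condition holds for $r$ if each point of $\Lambda$ with $|\eta|=1$ has an open neighborhood $\Omega\times\Gamma'\subset\Lambda$ in $\R^d\times\mathbb S^{d-1}$ carrying a smooth map $\Pi:\Omega\times\Gamma'\to\R^d$ with these properties. The differential $d_x\Pi$ has constant rank $r$. For each $\eta\in\Gamma'$ the level sets of $\Pi(\cdot,\eta)$, called fibers, are pieces of affine planes of codimension $r$, and $\nabla_x\Phi(\cdot,\eta)$ is constant on each of them.
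\end{definition}

\begin{theorem}\label{main}
Let $\sigma$ and $\Phi$ be as above, and let the spatial smooth factorization condition hold for $r$. If $1\leq p\leq\infty$ and
\begin{equation}\label{threshold}
m\leq-r\left|\frac12-\frac1p\right|,
\end{equation}
then
\begin{equation}\label{goal}
\|Tf\|_{\Fur L^p}\lesssim\|f\|_{\Fur L^p},\qquad f\in\mathcal S(\R^d).
\end{equation}
Consequently $T$ has a bounded extension from $\mathcal C_0^\infty(\R^d)$ to $\fpc$ if $p<\infty$, and to the closure of $\mathcal C_0^\infty(\R^d)$ in $\Fur L^\infty(\R^d)_{\rm comp}$ if $p=\infty$. The extension maps this space into itself.
\end{theorem}

For $\sigma\in S^m_{1,0}$ this is the main theorem of \cite{Nicola}, where examples show that \eqref{threshold} is sharp. The proof given there cuts the operator into dyadic pieces, and cuts each piece again into thin boxes, in coordinates adapted to the fibration. It estimates an anisotropic Taylor remainder on every box. For $p=\infty$ it reassembles the pieces with the composition formula for pseudodifferential operators and FIOs, and it takes the low frequencies from \cite{CNR}. The recent treatment of complex phases by Cardona, Obeng-Denteh and Opoku \cite{COO} uses the same two decompositions.

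The proof below needs none of these steps. As in \cite{Nicola}, we localize, conjugate $T$ with the Fourier transform, and interpolate between $p=1,2,\infty$. The difference lies in the estimate of the kernel, which is an oscillatory integral in $x$. We replace $x$ by $x+\jb{\eta}^{-1/2}h$ and average in $h$. The new phase is affine in $h$ and affine along the fibers, and its slopes are constant in both sets of directions. The exponential is therefore an eigenfunction of the Laplacian in those directions, with an eigenvalue that commutes with this Laplacian. Integration by parts then bounds the whole kernel (Proposition \ref{kernel}), and the cases $p=1,\infty$ follow by integrating the bound.

The scale $\jb{\eta}^{-1/2}$ and the anisotropic shape of the bound are those of \cite{Nicola}, which in turn follows \cite{SSS}. The average in $h$ is a form of the wave packet method of C\'ordoba and Fefferman \cite{CF}. Continuous wave packet decompositions have been used in the $L^p$ theory of FIOs by Smith \cite{Smith} and by Hassell, Portal and Rozendaal \cite{HPR}. The argument for $p=2$ is the classical one \cite{Hormander}, \cite[Chapter IX]{Stein93}, and is included for completeness.

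\medskip\noindent{\bf Notation.} The relation $A\lesssim A'$ means $A\leq CA'$, with $C$ independent of the functions $f,g$ and of the variables $x,h,\xi,\eta$. The relation $A\asymp A'$ means that this holds in both directions. The open ball of radius $\epsilon$ about $x$ is $B_\epsilon(x)$.

\section{Preliminary results}\label{prelim}

Apart from textbook calculus and integration theory, we use only the Riesz--Thorin theorem with weights \cite[Theorem 2]{Stein56}, in the following form.

\begin{theorem}\label{interp}
Let $A$ be a linear map from bounded, compactly supported measurable functions on $\R^d$ to measurable functions. Let $1\leq p_0,p_1\leq\infty$ and $s_0,s_1\in\R$. If the estimate $\|Ag\|_{L^p}\lesssim\|\jb{\cdot}^sg\|_{L^p}$ holds for $(p,s)=(p_0,s_0)$ and $(p_1,s_1)$, then it holds whenever $(1/p,s)$ lies on the segment joining $(1/p_0,s_0)$ to $(1/p_1,s_1)$.
\end{theorem}

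We now localize the operator. Fix $(x_*,\eta_*)\in\Lambda$ with $|\eta_*|=1$, and take $\Omega,\Gamma',\Pi$ from Definition \ref{ssf}. For $0<\epsilon<1$ consider the convex sets
\[
B=\overline{B_{2\epsilon}(x_*)},\qquad \Gamma=\{\eta\neq0:\ \eta\cdot\eta_*\geq(1-\epsilon)|\eta|\}.
\]
For small $\epsilon$, the compact set $B\times(\Gamma\cap\mathbb S^{d-1})$ lies in $\Omega\times\Gamma'$.

Let $P(x,\eta)$ be the orthogonal projection onto $\ker d_x\Pi(x,\eta/|\eta|)$. It has rank $d-r$, and it is smooth because $d_x\Pi$ has constant rank. By homogeneity and compactness,
\begin{equation}\label{bounds}
|\partial_x^\alpha\partial_\eta^\beta\Phi|\lesssim|\eta|^{1-|\beta|},\qquad
\|\partial_x^\alpha\partial_\eta^\beta P\|\lesssim|\eta|^{-|\beta|}\qquad\text{on }B\times\Gamma.
\end{equation}
The fiber through $x$ is affine, so near $x$ it coincides with $x+\operatorname{Ran}P(x,\eta)$. Hence, for $v\in\operatorname{Ran}P(x,\eta)$ and small $|t|$,
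\begin{equation}\label{fiber}
\nabla_x\Phi(x+tv,\eta)=\nabla_x\Phi(x,\eta),\qquad P(x+tv,\eta)=P(x,\eta).
\end{equation}

The matrix $M=\partial^2_{x,\eta}\Phi$ is homogeneous of degree $0$ in $\eta$. By \eqref{nondeg} there is $c>0$ with $|M(x_*,\eta_*)v|\geq2c|v|$ for all $v$. We take $\epsilon$ so small that $\|M-M(x_*,\eta_*)\|\leq c$ on $B\times\Gamma$. Integrating $M$ along segments in $\Gamma$ gives, for $x\in B$ and $\eta,\eta'\in\Gamma$,
\begin{equation}\label{lip}
|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,\eta')|\geq c|\eta-\eta'|,\qquad |\det M(x,\eta)|\geq c^d.
\end{equation}

The part of $\overline{\Lambda'}$ where $|\eta|=1$ is compact, so it is covered by the interiors of finitely many sets $B_\epsilon(x_*)\times\Gamma$. A subordinate smooth partition of unity, homogeneous of degree $0$ in $\eta$, preserves \eqref{symb}. In proving \eqref{goal} we may therefore assume that
\begin{equation}\label{support}
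\sigma(x,\eta)=0\quad\text{unless}\quad x\in B_\epsilon(x_*),\ \eta\in\Gamma.
\end{equation}

\section{Proof of the main result (Theorem \ref{main})}

Since $m\leq0$, the symbol is bounded. By Fubini's theorem, $\tilde T=\Fur\circ T\circ\Fur^{-1}$ acts on $g\in L^1$ by
\[
\tilde Tg(\xi)=\int_\Gamma K(\xi,\eta)g(\eta)\,d\eta,\qquad
K(\xi,\eta)=\int e^{2\pi i(\Phi(x,\eta)-x\xi)}\sigma(x,\eta)\,dx,
\]
and $K$ is bounded. We shall prove that
\begin{equation}\label{weighted}
\|\tilde Tg\|_{L^p}\lesssim\|\jb{\cdot}^{m+r|1/2-1/p|}g\|_{L^p}
\end{equation}
for bounded, compactly supported $g$.

For an orthogonal projection $Q$ of rank $d-r$ and $\lambda>0$, put
\[
w_{Q,\lambda}(\theta)=1+|Q\theta|+|\theta|^2/\lambda,\qquad\theta\in\R^d.
\]
If $\theta=\lambda^{1/2}\theta'+\theta''$ with $\theta'\in\ker Q$ and $\theta''\in\operatorname{Ran}Q$, then $w_{Q,\lambda}(\theta)\gtrsim1+|\theta'|+|\theta''|$. Since $\ker Q$ has dimension $r$, it follows that
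\begin{equation}\label{volume}
\int w_{Q,\lambda}(\theta)^{-d-1}\,d\theta\lesssim\lambda^{r/2},
\end{equation}
uniformly in $Q$ and $\lambda$. Finally, set
\[
w(x,\xi,\eta)=w_{P(x,\eta),\jb{\eta}}\big(\xi-\nabla_x\Phi(x,\eta)\big).
\]

\begin{proposition}\label{kernel}
For all $\xi\in\R^d$ and $\eta\in\Gamma$,
\[
|K(\xi,\eta)|\lesssim\jb{\eta}^m\int_Bw(x,\xi,\eta)^{-d-1}\,dx.
\]
\end{proposition}

\begin{proof}
Fix $\xi$ and $\eta$, and write $\delta=\jb{\eta}^{-1/2}$, $\psi(x)=\Phi(x,\eta)-x\xi$ and $P(x)=P(x,\eta)$. Let $\chi\in\mathcal C_0^\infty(B_\epsilon(0))$ be a fixed function with $\int\chi=1$. In the integral defining $K$, replace $x$ by $x+\delta h$, multiply by $\chi(h)$ and integrate in $h$. Taylor's formula gives
\begin{equation}\label{average}
K(\xi,\eta)=\iint e^{2\pi i\Psi(x,h)}a(x,h)\,dx\,dh,
\end{equation}
where
\begin{align*}
\Psi(x,h)&=\psi(x)+\delta h\cdot\nabla\psi(x),\\
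a(x,h)&=\chi(h)\,\sigma(x+\delta h,\eta)\,e^{2\pi iR(x,h)},\\
R(x,h)&=\delta^2\int_0^1(1-t)\,d_x^2\Phi(x+t\delta h,\eta)[h,h]\,dt.
\end{align*}
By \eqref{support}, $a$ has compact support in $B_{2\epsilon}(x_*)\times B_\epsilon(0)$, and on this support the segment from $x$ to $x+\delta h$ lies in $B$. Since $\delta\leq1$ and $\delta^2|\eta|\leq1$, \eqref{bounds} shows that every derivative of $R$ is $O(1)$ there. Thus
\begin{equation}\label{amplitude}
|\partial^\alpha_{x,h}a|\lesssim\jb{\eta}^m\qquad\text{for every }\alpha.
\end{equation}

Define
\begin{align*}
L&=1-\frac1{4\pi^2}\Big(\Delta_h+\sum_{j,k}P_{jk}(x)\,\partial_{x_j}\partial_{x_k}\Big),\\
W(x)&=1+\delta^2|\nabla\psi(x)|^2+|P(x)\nabla\psi(x)|^2.
\end{align*}
We claim that, for every integer $n$,
\begin{equation}\label{eigen}
L\big(W^{-n}e^{2\pi i\Psi}\big)=W^{1-n}e^{2\pi i\Psi}.
\end{equation}
Let $u=W^{-n}e^{2\pi i\Psi}$. As $W$ does not depend on $h$, we have $\Delta_hu=-4\pi^2\delta^2|\nabla\psi|^2u$. Next fix $x$ and an orthonormal basis $v_1,\dots,v_{d-r}$ of $\operatorname{Ran}P(x)$. By \eqref{fiber}, for small $|t|$,
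\[
W(x+tv_l)=W(x),\qquad\Psi(x+tv_l,h)=\Psi(x,h)+t\,v_l\cdot\nabla\psi(x).
\]
Therefore
\begin{align*}
\sum_{j,k}P_{jk}(x)\,\partial_{x_j}\partial_{x_k}u(x,h)&=\sum_l\frac{d^2}{dt^2}\Big|_{t=0}u(x+tv_l,h)\\
&=-4\pi^2|P(x)\nabla\psi(x)|^2u(x,h).
\end{align*}
This proves \eqref{eigen}.

Using \eqref{eigen} $d+1$ times and integrating by parts in \eqref{average}, we obtain
\[
K(\xi,\eta)=\iint W^{-d-1}e^{2\pi i\Psi}\,({}^tL)^{d+1}a\,dx\,dh.
\]
By \eqref{bounds}, the coefficients of $L$ and all their derivatives are $O(1)$. Hence $|({}^tL)^{d+1}a|\lesssim\jb{\eta}^m$ by \eqref{amplitude}. Since $w(x,\xi,\eta)\leq2W(x)$, the proposition follows.
\end{proof}

\medskip\noindent{\bf Estimate \eqref{weighted} for $p=1$.}
Proposition \ref{kernel} and \eqref{volume} give
\[
\int|K(\xi,\eta)|\,d\xi\lesssim\jb{\eta}^{m+r/2},
\]
which is what is needed.

\medskip\noindent{\bf Estimate \eqref{weighted} for $p=\infty$.}
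By Proposition \ref{kernel} it suffices to show that
\begin{equation}\label{row}
\int_\Gamma\jb{\eta}^{-r/2}w(x,\xi,\eta)^{-d-1}\,d\eta\lesssim1,\qquad x\in B,\ \xi\in\R^d.
\end{equation}
The projection in $w$ now varies with the variable of integration, and we shall freeze it at one point.

The region $|\eta|<1$ contributes $O(1)$, since $w\geq1$. Put $\theta(\eta)=\xi-\nabla_x\Phi(x,\eta)$. By \eqref{lip}, $|\theta(\eta)|\to\infty$ as $|\eta|\to\infty$, so $|\theta|$ attains its minimum over the closed set $E=\Gamma\cap\{|\eta|\geq1\}$ at some point $\eta_0$. Again by \eqref{lip},
\begin{equation}\label{nearest}
c|\eta-\eta_0|\leq|\theta(\eta)|+|\theta(\eta_0)|\leq2|\theta(\eta)|,\qquad\eta\in E.
\end{equation}

On the part of $E$ where $|\eta-\eta_0|\geq|\eta|/2$, this gives $w\geq|\theta(\eta)|^2/\jb{\eta}\gtrsim\jb{\eta}$. That part contributes at most a constant times $\int\jb{\eta}^{-d-1}d\eta<\infty$.

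On the rest of $E$ we have $\jb{\eta}\asymp\jb{\eta_0}$, and the segment from $\eta$ to $\eta_0$ stays in $\Gamma$, at distance at least $|\eta|/2$ from the origin. Let $Q=P(x,\eta_0)$. By \eqref{bounds} and \eqref{nearest},
\[
|(Q-P(x,\eta))\theta(\eta)|\lesssim\frac{|\eta-\eta_0|}{|\eta|}\,|\theta(\eta)|\lesssim\frac{|\theta(\eta)|^2}{\jb{\eta}},
\]
and so $w_{Q,\jb{\eta_0}}(\theta(\eta))\lesssim w(x,\xi,\eta)$. By \eqref{lip}, the map $\eta\mapsto\theta(\eta)$ is injective and its Jacobian has modulus at least $c^d$. Changing variables, we find that this part contributes at most a constant times
\[
\jb{\eta_0}^{-r/2}\int w_{Q,\jb{\eta_0}}(\theta)^{-d-1}\,d\theta,
\]
which is $O(1)$ by \eqref{volume}. This proves \eqref{row}.

\medskip\noindent{\bf Estimate \eqref{weighted} for $p=2$.}
By Plancherel's theorem,
\[
\|\tilde Tg\|_{L^2}^2=\iint_{\Gamma\times\Gamma}H(\eta,\eta')g(\eta)\overline{g(\eta')}\,d\eta\,d\eta',
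\]
where
\[
H(\eta,\eta')=\int e^{2\pi i\varphi(x)}\sigma(x,\eta)\overline{\sigma(x,\eta')}\,dx,\qquad\varphi=\Phi(\cdot,\eta)-\Phi(\cdot,\eta').
\]
On $B$ we have $|\nabla\varphi|\geq c|\eta-\eta'|$ by \eqref{lip}, and $|\partial^\alpha\varphi|\lesssim|\eta-\eta'|$ by \eqref{bounds} and the convexity of $\Gamma$. When $|\eta-\eta'|\geq1$ we integrate by parts $d+1$ times with the operator $(2\pi i)^{-1}|\nabla\varphi|^{-2}\nabla\varphi\cdot\nabla$; otherwise we take absolute values. In both cases
\[
|H(\eta,\eta')|\lesssim\jb{\eta}^m\jb{\eta'}^m\jb{\eta-\eta'}^{-d-1}.
\]
The inequalities of Cauchy--Schwarz and Young now give $\|\tilde Tg\|_{L^2}\lesssim\|\jb{\cdot}^mg\|_{L^2}$.

\medskip\noindent{\bf Conclusion.}
The exponent $m+r|1/2-1/p|$ is an affine function of $1/p$ on each of $[0,1/2]$ and $[1/2,1]$. Theorem \ref{interp} therefore yields \eqref{weighted} for all $1\leq p\leq\infty$, and under \eqref{threshold} the weight in \eqref{weighted} is at most $1$. Given $f\in\mathcal S(\R^d)$, apply this to $g_n=\hat f\,\mathbf 1_{\{|\eta|\leq n\}}$. Since $K$ is bounded, $\tilde Tg_n\to\widehat{Tf}$ uniformly, and Fatou's lemma gives \eqref{goal}.

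Finally, differentiation under the integral sign in \eqref{FIO} shows that $T$ maps $\mathcal C_0^\infty(\R^d)$ to smooth functions supported in one fixed compact set. For $p<\infty$, mollification shows that $\mathcal C_0^\infty(\R^d)$ is dense in $\fpc$. The extensions stated in Theorem \ref{main} thus follow from \eqref{goal} and the completeness of $\Fur L^p$. \qed

\end{document}
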